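\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lng}{\mathcal{L}}
\newcommand{\prats}{\mathbb{Q}_+}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\tot}{\mathit{tot}}
\newcommand{\brck}[1]{\llbracket #1\rrbracket}
\newcommand{\tto}{\leftrightarrow}

\title{Continuous Markovian Logics\\ Finite Axiomatization and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous Markovian Logic (CML) is the modal logic of lower and upper bounds on the transition rates of continuous-time labelled Markov processes. Mardare, Cardelli and Larsen proved its weak completeness using rules with infinitely many premises. We give finite axiomatizations, for the full logic and for its lower-bound fragment, in which the work of those rules is done by a one-premise rule with a fresh letter. We then prove that a side condition on formulas cannot be avoided. No set of axioms and finitary rules that is closed under substitution, and has boundedly many variables and bounded modal depth, axiomatizes CML. Both results also hold for Aumann's probability logic.
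\end{abstract}

\section*{Introduction}

The parameters of a stochastic system are seldom known exactly, so specifications usually give bounds on them. Markovian logics take such bounds as their modalities. The formula $L^a_r\phi$ says that the $a$-transitions into the states satisfying $\phi$ have rate \emph{at least} $r$, and $M^a_r\phi$ says that they have rate \emph{at most} $r$. With probabilities as rates, this is Aumann's probabilistic modal logic (PML) \cite{Aumann}. With arbitrary finite measures, it is the Continuous Markovian Logic (CML) of Mardare, Cardelli and Larsen \cite{MCL}. This paper answers a basic question about these logics: \emph{can their valid formulas be generated by a finite table of axioms and finitary rules?}

The weak completeness theorems of \cite{MCL} rest on Archimedean rules such as $\{L^a_r\phi\mid r<s\}\vdash L^a_s\phi$, which have infinitely many premises. They follow Zhou's axiomatization of PML \cite{Zhou09,Zhou14}. Zhou also showed, by Fourier--Motzkin elimination, that his Archimedean rule is essentially finitary, but the premises that are needed then depend on the numerical content of the formulas involved. The other established route is that of Heifetz and Mongin \cite{HM}, who use cancellation rules about lists of formulas of every length. This route was developed coalgebraically in \cite{SP} and, for arbitrary measures and a language with linear inequalities, in \cite{KP}.

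We show that a rule of fixed size is enough:
\[
\frac{\vdash L^a_r(\phi\land p)\land L^a_s(\psi\land\lnot p)\to\chi}
{\vdash L^a_r\phi\land L^a_s\psi\land L^a_{r+s}(\phi\lor\psi)\to\chi}
\qquad(p\mbox{ does not occur in the conclusion}).
\]
We call it the \emph{Hall rule}, because it expresses the two-set case of Hall's marriage theorem \cite{Hall} for divisible measures.

Rules with a fresh letter go back to Gabbay \cite{Gabbay}. The closest precedent is Burgess's use of such a rule for comparative probability \cite{Burgess}, based on an idea of Kraft, Pratt and Seidenberg \cite{KPS}; see also \cite{IIMM}. There the fresh letter cuts events into equally likely halves. That method is unavailable here, since our formulas compare rates only with constants and cannot say that two unknown rates are equal. Instead we cut off a small reserve of mass, use it to round all relevant rates up to rationals, and then reassemble the reserve.

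One would like to go further and remove the condition on $p$. We prove that this is impossible. Ibeling, Icard, Mierzewski and Moss\'e \cite{IIMM} showed that comparative probability is not axiomatizable by finitely many axiom schemes over a fixed base system. Our negative result concerns a language with nested modalities and numerical indices, and it covers arbitrary inference rules as well as axioms.

\medskip
Our contributions are the following.
\begin{itemize}
\item We give finite, finitary, sound and weakly complete systems for CML, for its fragment without $M^a_r$, and for PML (Theorem \ref{complete}, Corollary \ref{pml}). Derivations in CML use auxiliary letters, and these can be eliminated when there are infinitely many labels (Corollary \ref{labels}).
\item We prove that none of these three logics has a finite axiomatization by finitary rules closed under substitution, whatever conditions are placed on indices and labels. Even infinitely many rules fail if the number of variables and the modal depth are bounded (Theorems \ref{negative} and \ref{negativepml}).
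\item We show that the strongly complete systems of Kozen, Mardare and Panangaden \cite{KMP} cannot be replaced by systems of the same kind with rules of bounded depth (Proposition \ref{strong}).
\end{itemize}

\noindent\textbf{Structure of the paper.} After the preliminaries, Section \ref{logic} recalls the processes and the logics. Section \ref{systems} presents the axioms and proves their soundness. Section \ref{algebras} derives cancellation from the Hall rule, and Section \ref{weak} deduces weak completeness. Sections \ref{schematic} and \ref{depth} contain the negative results. The last section discusses related work.

\section*{Preliminary definitions and notations}

We write $\prats$ for the nonnegative rationals and $[N]$ for $\{1,\dots,N\}$. For a vector $x\in\mathbb R^E$ and a set $X\subseteq E$, we put $x(X)=\sum_{e\in X}x_e$.

In a Boolean algebra, $X\setminus Y$ stands for $X\land\lnot Y$, and an empty join is $0$. Two lists $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ are \emph{balanced} if every atom of the subalgebra they generate lies below equally many entries of each list.

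We use Motzkin's transposition theorem in the following form.

\begin{thm}[\cite{Schrijver}, Section 7.8]\label{motzkin}
Consider finitely many inequalities with rational coefficients, each of the form $u_i\cdot x\geq b_i$ or $u_i\cdot x>b_i$. If they have no common rational solution, then there are nonnegative integers $\lambda_i$ with $\sum_i\lambda_iu_i=0$ such that either $\sum_i\lambda_ib_i>0$, or $\sum_i\lambda_ib_i=0$ and $\lambda_i>0$ for some strict inequality.
\end{thm}

\section{Continuous Markov processes and their logics}\label{logic}

We follow \cite{MCL}. Fix a nonempty, finite or countable set $\A$ of labels.

\begin{defi}[Markov kernels]
A \emph{continuous Markov kernel} consists of an analytic space $S$ with its Borel sets and, for each $a\in\A$ and $m\in S$, a finite measure $\theta(a)(m)$ on $S$. The map $m\mapsto\theta(a)(m)(X)$ must be measurable for every Borel set $X$. The kernel is \emph{probabilistic} if all these measures have total mass $1$.
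\end{defi}

We call $\theta(a)(m)(X)$ the \emph{$a$-rate} from $m$ to $X$. A process is a kernel with a distinguished state.

\begin{defi}[Syntax]
For $a\in\A$ and $r\in\prats$, the formulas of $\lng^+(\A)$ are given by
\[\phi::=\top\mid\lnot\phi\mid\phi\land\phi\mid L^a_r\phi\mid M^a_r\phi.\]
The formulas without operators $M^a_r$ form $\lng(\A)$.
\end{defi}

We also use both languages \emph{with letters}, that is, with a countably infinite supply of additional atomic formulas $p$. A \emph{model} is a kernel together with a Borel set $\brck p$ for each letter. The connectives are classical, $\brck\phi$ is the (Borel) set of states satisfying $\phi$, and
\[m\models L^a_r\phi\ \mbox{ iff }\ \theta(a)(m)(\brck\phi)\geq r,\qquad
m\models M^a_r\phi\ \mbox{ iff }\ \theta(a)(m)(\brck\phi)\leq r.\]
A formula is \emph{valid} if it holds at every state of every model. A model is \emph{rational} if it has finitely many states and all its rates are rational.

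PML is $\lng(\A)$ with letters, restricted to indices $r\leq1$ and interpreted in probabilistic models.

\section{Finite axiomatizations}\label{systems}

The system $\HH$, for $\lng(\A)$ with letters, consists of classical propositional logic and Table \ref{TL}. The system $\HH^+$, for $\lng^+(\A)$ with letters, also contains Table \ref{TM}.

\begin{table}[ht]
\[
\begin{array}{ll}
\mbox{(A0):}&\vdash\lnot L^a_r\bot,\quad r>0\\
\mbox{(A1):}&\vdash L^a_0\phi\\
\mbox{(A2):}&\vdash L^a_{r+s}\phi\to L^a_r\phi\\
\mbox{(A3):}&\vdash L^a_r(\phi\land\psi)\land L^a_s(\phi\land\lnot\psi)\to L^a_{r+s}\phi\\
\mbox{(A4):}&\vdash\lnot L^a_r(\phi\land\psi)\land\lnot L^a_s(\phi\land\lnot\psi)\to\lnot L^a_{r+s}\phi\\
\mbox{(R1):}&\mbox{If }\vdash\phi\to\psi\mbox{ then }\vdash L^a_r\phi\to L^a_r\psi\\
\mbox{(H):}&\mbox{If }\vdash L^a_r(\phi\land p)\land L^a_s(\psi\land\lnot p)\to\chi\mbox{ and $p$ does not occur in }\phi,\psi,\chi,\\
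&\mbox{then }\vdash L^a_r\phi\land L^a_s\psi\land L^a_{r+s}(\phi\lor\psi)\to\chi
\end{array}
\]
\caption{The system $\HH$}\label{TL}
\end{table}

\begin{table}[ht]
\[
\begin{array}{ll}
\mbox{(M0):}&\vdash M^a_0\bot\\
\mbox{(M1):}&\vdash L^a_{r+s}\phi\to\lnot M^a_r\phi,\quad s>0\\
\mbox{(M2):}&\vdash\lnot L^a_r\phi\to M^a_r\phi\\
\mbox{(M3):}&\vdash M^a_r(\phi\land\psi)\land M^a_s(\phi\land\lnot\psi)\to M^a_{r+s}\phi\\
\mbox{(M4):}&\vdash\lnot M^a_r(\phi\land\psi)\land L^a_s(\phi\land\lnot\psi)\to\lnot M^a_{r+s}\phi\\
\mbox{(M5):}&\vdash\lnot L^a_r(\phi\land\psi)\land M^a_s(\phi\land\lnot\psi)\to\lnot L^a_{r+s}\phi\\
\mbox{(RM):}&\mbox{If }\vdash\phi\to\psi\mbox{ then }\vdash M^a_r\psi\to M^a_r\phi
\end{array}
\]
\caption{The additional axioms and rule of $\HH^+$}\label{TM}
\end{table}

The principles (A1)--(A4), (R1), (M1) and (M2) are taken from \cite{MCL}. The principles (A0), (M3) and (RM) are derived there by means of the infinitary rules.

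\begin{thm}[Soundness]\label{sound}
Every theorem of $\HH$ or $\HH^+$ is valid.
\end{thm}

\begin{proof}
All principles except (H) state elementary properties of measures. Suppose that the conclusion of (H) fails at a state $m_0$ of a model with state space $S$. Let $\alpha,\beta,\gamma$ be the $a$-rates from $m_0$ to $\brck{\phi\land\lnot\psi}$, $\brck{\psi\land\lnot\phi}$ and $\brck{\phi\land\psi}$. Then $\alpha+\gamma\geq r$, $\beta+\gamma\geq s$ and $\alpha+\beta+\gamma\geq r+s$. Choose $\lambda\in[0,1]$ with $\lambda\gamma=\max(0,r-\alpha)$. This gives
\[\alpha+\lambda\gamma\geq r,\qquad\beta+(1-\lambda)\gamma\geq s.\]

Let $\nu$ be the probability on $\{0,1\}$ with $\nu(\{1\})=\lambda$. On $S\times\{0,1\}$ define $\theta'(b)(m,i)=\theta(b)(m)\otimes\nu$, and interpret the letters other than $p$ through the projection to $S$. By induction, a formula without $p$ has the same truth value at $(m,i)$ as at $m$. Interpret $p$ by
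\[(\brck{\phi\land\lnot\psi}\times\{0,1\})\cup(\brck{\phi\land\psi}\times\{1\}).\]
The two displayed inequalities show that the premise of (H) fails at $(m_0,0)$.
\end{proof}

\section{Rate algebras and cancellation}\label{algebras}

We now study the bounds that one consistent theory places on the transitions with one label. The two systems are treated together, as the \emph{$L$-case} and the \emph{$LM$-case}.

\begin{defi}[Rate algebras]
A \emph{rate algebra} is a Boolean algebra $B$ with upward closed predicates $L_r$ for $r\in\prats$ and, in the $LM$-case, downward closed predicates $M_r$. The axioms of the relevant tables must hold when $\phi,\psi$ range over $B$. We also require the \emph{Hall property}: if $L_rX$, $L_sY$ and $L_{r+s}(X\lor Y)$, then $L_r(X\land G)$ and $L_s(Y\setminus G)$ for some $G\in B$.
\end{defi}

Fix a rate algebra. A true statement $L_rX$ or $\lnot M_rX$ is a \emph{lower bound $r$} for $X$. A true statement $\lnot L_rX$ or $M_rX$ is an \emph{upper bound $r$} for $X$. The negated statements are the \emph{strict} bounds. Put
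\[\rho(X)=\sup\{r\in\prats\mid L_rX\}\in[0,\infty].\]

Without the Archimedean rules, $\rho(X)=r$ does not imply $L_rX$. We therefore distinguish three kinds of elements $X$ for which $r=\rho(X)$ is rational.
\begin{itemize}
\item $X$ is \emph{full} if $L_rX$.
\item $X$ is \emph{lean} if $\lnot L_rX$ (in the $L$-case) or if $M_rX$ (in the $LM$-case).
\item $X$ is \emph{exact} if it is full and lean.
\end{itemize}
There are no exact elements in the $L$-case. The element $0$ is full, and it is exact in the $LM$-case.

\begin{lem}\label{basic}
The function $\rho$ is finitely additive, and $\rho(X)$ lies between the lower and the upper bounds for $X$. If $X$ has lower bound $\rho(X)$ it is full, and if it has upper bound $\rho(X)$ it is lean. Moreover, for disjoint $X,Y$ and $Z=X\lor Y$:
\begin{enumerate}
\item[(1)] if $X$ and $Y$ are full, then $Z$ is full;
\item[(2)] if $Z$ is lean and $X$ is full, then $Y$ is lean;
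\item[(3)] if $Z$ is full and $X$ is lean, then $Y$ is full;
\item[(4)] if $X$ and $Y$ are full, then $Z$ is exact iff both $X$ and $Y$ are exact.
\end{enumerate}
\end{lem}

\begin{proof}
By (A2), $L_rX$ holds whenever $r<\rho(X)$. Axioms (A0) and (A1) give $\rho(0)=0$. For disjoint $X,Y$, (A3) gives $\rho(X\lor Y)\geq\rho(X)+\rho(Y)$ and (A4) gives the reverse inequality. The assertions about bounds follow from (A2), (M1) and (M2).

In each of (1)--(4), all three values of $\rho$ are rational by additivity. Item (1) is (A3). Item (2) is the contrapositive of (A3) in the $L$-case and of (M4) in the $LM$-case. Item (3) is the contrapositive of (A4) or (M5), respectively. Item (4) is vacuous in the $L$-case, and otherwise follows from (1), (2) and (M3).
\end{proof}

The Hall property is used only through the next lemma.

\begin{lem}[Splitting]\label{split}
Let $Z$ be full and let $U\leq V\leq Z$. Suppose that $t\in\prats$ satisfies $\rho(U)<t$ and $L_tV$. Then there is $T$ with $U\leq T\leq V$ and $\rho(T)=t$ such that $T$ and $Z\setminus T$ are full.
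\end{lem}

\begin{proof}
Let $z=\rho(Z)$, so that $z\geq t$. Since $\rho(Z\setminus U)>z-t$, we have $L_{z-t}(Z\setminus U)$. Also $V\lor(Z\setminus U)=Z$ and $L_zZ$. The Hall property gives $G$ with $L_t(V\land G)$ and $L_{z-t}((Z\setminus U)\setminus G)$. Put $T=U\lor(V\land G)$. By upward closure, $L_tT$ and $L_{z-t}(Z\setminus T)$. Additivity forces $\rho(T)=t$ and $\rho(Z\setminus T)=z-t$.
\end{proof}

We can now prove that the cancellation laws of every length, in the sense of \cite{Scott,HM}, hold in a rate algebra.

\begin{thm}[Cancellation]\label{cancel}
Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be balanced lists in a rate algebra. Suppose that we are given a lower bound $r_i$ for each $X_i$ and an upper bound $s_j$ for each $Y_j$. Then $\sum_ir_i\leq\sum_js_j$. If equality holds, none of the given bounds is strict.
\end{thm}

\begin{proof}
By Lemma \ref{basic} and balance,
\[\sum_ir_i\leq\sum_i\rho(X_i)=\sum_j\rho(Y_j)\leq\sum_js_j.\]
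Assume that equality holds. Then $\rho(X_i)=r_i$ and $\rho(Y_j)=s_j$, so every $X_i$ is full and every $Y_j$ is lean.

Suppose first that all $s_j$, and hence all $r_i$, are $0$. No upper bound is strict, by (A1). Strict lower bounds exist only in the $LM$-case. There, (M0), (M3) and downward closure give $M_0(\bigvee_jY_j)$, and hence $M_0X_i$ for all $i$. So no lower bound is strict either.

We may therefore assume that $s_1>0$. In the subalgebra generated by the two lists, choose an atom $A_0\leq Y_1$ with $\rho(A_0)>0$. Fix a rational $w$ with $0<w<\rho(A_0)$.

\medskip\noindent\textbf{Step 1: cutting off a reserve.}
We find a full $W\leq A_0$ with $\rho(W)=w$ such that all $X_i\setminus W$ are full. Start with $V=A_0$. For each $i$ with $A_0\leq X_i$ in turn, apply Lemma \ref{split} to $0\leq V\leq X_i$ and $t=w$, and replace $V$ by the resulting $T$. By balance there is at least one such $i$. Later replacements enlarge the elements $X_i\setminus V$ already treated without changing their value of $\rho$, so these elements remain full. Let $W$ be the final $V$.

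Put $X_i'=X_i\setminus W$ and $Y_j'=Y_j\setminus W$. Each $X_i'$ is full. Each $Y_j$ either contains $W$ or is disjoint from it, so $Y_j'$ is lean by Lemma \ref{basic}(2).

Call \emph{cells} the atoms below $\bigvee_jY_j$, with $A_0$ replaced by $A_0\setminus W$. The cells are nonzero, disjoint from $W$, and have finite $\rho$. Every $X_i'$ and every $Y_j'$ is a join of cells, and each cell lies below equally many $X_i'$ and $Y_j'$.

\medskip\noindent\textbf{Step 2: rounding up the cells.}
For each cell $A$ choose a rational $t_A>\rho(A)$ in such a way that
\begin{equation}\label{budget}
\sum_{i=1}^m\ \sum_{A\leq X_i'}(t_A-\rho(A))<w.
\end{equation}
For the pairs $(i,A)$ with $A\leq X_i'$ we construct pairwise disjoint elements $C_{i,A}\leq W$ such that $A\lor C_{i,A}$ is full and $\rho(C_{i,A})=t_A-\rho(A)$. The construction has $m$ rounds. The part of $W$ that is unused after round $i$ is called $D_i$, and it will be full. We start with $D_0=W$.

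During round $i$, let $D$ be the currently unused part of $W$, and let $Z$ be the join of $D$ and the cells of $X_i'$ not yet treated in this round. Initially $Z=X_i'\lor D_{i-1}$, which is full. Let $A$ be an untreated cell of $X_i'$. By \eqref{budget}, $\rho(D)>t_A-\rho(A)$, so $L_{t_A}(A\lor D)$. Apply Lemma \ref{split} to $A\leq A\lor D\leq Z$ and $t=t_A$. It gives $C_{i,A}\leq D$ with the required properties, and the new $Z$ is again full. When all cells of $X_i'$ have been treated, $Z=D_i$. Thus
\begin{equation}\label{round}
X_i'\lor D_{i-1}=D_i\lor\bigvee_{A\leq X_i'}(A\lor C_{i,A}),
\end{equation}
and each side is a disjoint join of full elements.

\medskip\noindent\textbf{Step 3: reassembling the reserve.}
For each cell $A$, choose a bijection $j\mapsto i(A,j)$ from $\{j\mid A\leq Y_j'\}$ to $\{i\mid A\leq X_i'\}$. Put
\[R_j=\bigvee_{A\leq Y_j'}C_{i(A,j),A},\qquad
T_j=Y_j'\lor R_j=\bigvee_{A\leq Y_j'}(A\lor C_{i(A,j),A}).\]
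Each $T_j$ is a disjoint join of full elements, so it is full. Since $Y_j'$ is lean, $R_j$ is full by Lemma \ref{basic}(3). The elements $R_1,\dots,R_n,D_m$ are disjoint and have join $W$, and $W\leq Y_1$. Hence
\begin{equation}\label{final}
Y_1=T_1\lor R_2\lor\dots\lor R_n\lor D_m
\end{equation}
is a disjoint join of full elements. So $Y_1$ is full, and therefore exact. In the $L$-case this is a contradiction, and the proof is complete.

\medskip\noindent\textbf{Step 4: the $LM$-case.}
By Lemma \ref{basic}(4), all the terms of \eqref{final} are exact. Let $j\geq2$. Since $T_j$ is full and $R_j$ is lean, $Y_j'$ is full. Hence $Y_j'$ is exact, and so is $T_j$. Moreover $Y_j$, which is either $Y_j'$ or $Y_j'\lor W$, is full. As $Y_1$ is full too, no upper bound is strict.

Every $A\lor C_{i,A}$ is a term of some exact $T_j$, so it is exact. Starting from the exactness of $D_m$, apply Lemma \ref{basic}(4) to \eqref{round} for $i=m,\dots,1$. This shows that all $X_i'$ and all $D_{i-1}$ are exact, including $D_0=W$. So every $X_i$ is exact, and no lower bound is strict.
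\end{proof}

\begin{cor}\label{represent}
Let $B_0$ be a finite subalgebra of a rate algebra. Any finitely many bounds for elements of $B_0$ are satisfied by a measure on $B_0$ with values in $\prats$, with the strict bounds satisfied strictly.
\end{cor}

\begin{proof}
Add the lower bound $L_0A$ for each atom $A$ of $B_0$, and read all the bounds as linear inequalities in the masses of the atoms. If there is no rational solution, list each bound with the multiplicity provided by Theorem \ref{motzkin}. The elements with lower bounds and those with upper bounds then form balanced lists that contradict Theorem \ref{cancel}.
\end{proof}

\section{Weak Completeness for $\lng(\A)$ and $\lng^+(\A)$}\label{weak}

In this section $\vdash$ refers to either of the two systems, and $\phi$ is \emph{consistent} if $\not\vdash\lnot\phi$. A maximally consistent set $\Gamma$ is \emph{witnessed} if, whenever it contains $L^a_r\phi\land L^a_s\psi\land L^a_{r+s}(\phi\lor\psi)$, it also contains $L^a_r(\phi\land p)\land L^a_s(\psi\land\lnot p)$ for some letter $p$.

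\begin{lem}\label{witness}
Every consistent formula belongs to a witnessed maximally consistent set.
\end{lem}

\begin{proof}
Enumerate all formulas. Starting from the given one, build longer and longer consistent conjunctions by adding, at each stage, the next formula or its negation. Suppose that we have just added $\kappa=L^a_r\phi\land L^a_s\psi\land L^a_{r+s}(\phi\lor\psi)$ and obtained the conjunction $\gamma$. Choose a letter $p$ not occurring in $\gamma$, and add $\omega=L^a_r(\phi\land p)\land L^a_s(\psi\land\lnot p)$ as well. This preserves consistency: from $\vdash\omega\to\lnot\gamma$, rule (H) would give $\vdash\kappa\to\lnot\gamma$, and hence $\vdash\lnot\gamma$. The consequences of these conjunctions form the required set.
\end{proof}

Let $B$ be the Boolean algebra of classes $[\phi]$ of provably equivalent formulas. Given a witnessed set $\Gamma$ and a label $a$, declare $L_r[\phi]$ iff $L^a_r\phi\in\Gamma$, and similarly for $M_r$. By (R1) and (RM), these predicates are well defined and have the required closure properties. The axioms hold, and the witnesses provide the Hall property. We obtain a rate algebra $B(\Gamma,a)$.

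\subsection*{The finite model of a consistent formula}

The rest is a filtration argument, as in \cite{HM,MCL}. Let $\chi$ be consistent. Let $B_0$ be the subalgebra of $B$ generated by the classes of the subformulas of $\chi$, and let $S$ be its set of atoms. For each $m\in S$, choose a witnessed set $\Gamma_m$ containing a representative of $m$. For a subformula $\phi$ of $\chi$, we then have $\phi\in\Gamma_m$ iff $m\leq[\phi]$.

Fix $m\in S$ and $a\in\A$. Each subformula $L^a_r\phi$ or $M^a_r\phi$ of $\chi$ determines a bound for $[\phi]$ in $B(\Gamma_m,a)$, according to whether the subformula or its negation belongs to $\Gamma_m$. By Corollary \ref{represent}, some rational measure $\theta(a)(m)$ on $S$ satisfies all these bounds. Put $\brck p=\{m\mid p\in\Gamma_m\}$. This defines a rational model.

\begin{lem}[Truth Lemma]
For every subformula $\phi$ of $\chi$ and every $m\in S$, we have $m\models\phi$ iff $\phi\in\Gamma_m$.
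\end{lem}

\begin{proof}
Induction on $\phi$. The atomic and Boolean cases are immediate. For $\phi=L^a_r\psi$, the inductive hypothesis says that $\brck\psi$ is the set of atoms below $[\psi]$. By the choice of $\theta(a)(m)$, its measure is at least $r$ if $\phi\in\Gamma_m$, and less than $r$ otherwise. The case $\phi=M^a_r\psi$ is the same with the inequalities reversed.
\end{proof}

Since $[\chi]\neq0$, some atom lies below $[\chi]$. We have proved the following.

\begin{thm}[Finite model property]\label{fmp}
A consistent formula with $\ell$ subformulas is satisfied in a rational model with at most $2^\ell$ states.
\end{thm}

\begin{thm}[Weak Completeness]\label{complete}
A formula of $\lng(\A)$, with or without letters, is valid iff it is provable in $\HH$. The same holds for $\lng^+(\A)$ and $\HH^+$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{sound}. If $\phi$ is not provable, then $\lnot\phi$ is consistent, and it has a model by Theorem \ref{fmp}.
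\end{proof}

\begin{cor}\label{labels}
Let $\A$ be infinite. In rule (H), replace $p$ by $L^b_1\top$, where $b$ is a label that does not occur in the conclusion. The resulting systems use no letters and are sound and weakly complete for $\lng(\A)$ and $\lng^+(\A)$.
\end{cor}

\begin{proof}
For soundness, modify the model in the proof of Theorem \ref{sound}. Give each state of the set chosen for $p$ a $b$-loop of rate $1$, and remove all other $b$-transitions. For completeness, take a derivation in $\HH$ or $\HH^+$ and replace its letters by formulas $L^b_1\top$, using distinct labels $b$ that occur nowhere in the derivation.
\end{proof}

\begin{cor}\label{pml}
The system $\HH^+$ with the extra axiom $L^a_1\top\land M^a_1\top$ is sound and weakly complete for probabilistic models, and also for rational probabilistic models. It yields a finite axiomatization of PML in the language of PML.
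\end{cor}

\begin{proof}
The construction in Theorem \ref{sound} preserves total mass, so soundness is unchanged. In the definition of $\theta(a)(m)$, also impose the bounds $L_1[\top]$ and $M_1[\top]$. The finite model is then probabilistic.

To pass to PML, read $M^a_r\phi$ as $L^a_{1-r}\lnot\phi$ for $r\leq1$. For $r>1$, read $L^a_r\phi$ as $\bot$ and $M^a_r\phi$ as $\top$. This translation preserves truth in probabilistic models and fixes the formulas of PML. It turns each axiom or rule into finitely many, according to which indices exceed $1$. An instance of (H) becomes an instance of (H) if $r+s\leq1$, and has a tautological conclusion otherwise. So the translated system is sound, and derivations translate into it.
\end{proof}

\section{Incompleteness of schematic systems}\label{schematic}

Rule (H) restricts the formulas that may be substituted into it. We now show that some such restriction is necessary.

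\begin{defi}[Schematic systems]
A \emph{scheme} is built like a formula, from $\top$ and variables $v_1,v_2,\dots$, with concrete labels and indices. A \emph{schematic rule} is a list of schemes $\alpha_1,\dots,\alpha_l/\beta$, where $l=0$ gives an axiom. It allows the inference of $\sigma\beta$ from $\sigma\alpha_1,\dots,\sigma\alpha_l$ for every substitution $\sigma$ of formulas for variables. The rule \emph{preserves} a set of formulas if the set is closed under these inferences. It is \emph{$k$-bounded} if it has at most $k$ variables and modal depth at most $k$. A \emph{$k$-bounded system} is any set of $k$-bounded rules.
\end{defi}

For example, (A3) is an infinite set of $2$-bounded rules. Any finite table of axioms and finitary rules whose side conditions concern only indices and labels is a $k$-bounded system for some $k$.

Fix $k\geq1$. We construct a set of formulas that omits a valid formula, yet is preserved by every $k$-bounded rule that preserves validity.

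\subsection*{Bounds that are locally realizable}

Put $K=(k+1)2^{k(k+1)}$ and $N=2^K+1$, and let $c$ be a positive rational. Consider a grid with one extra point, which is added to every row and every column:
\[E=[N]^2\cup\{*\},\qquad P_i=(\{i\}\times[N])\cup\{*\},\qquad Q_j=([N]\times\{j\})\cup\{*\}.\]
The lists $P_1,\dots,P_N$ and $Q_1,\dots,Q_N$ are balanced.

\begin{lem}\label{generic}
There is $x\in(0,\infty)^E$ such that $x(P_i)=x(Q_j)=c$ for all $i,j$, while $x(X)$ is irrational for every other nonempty $X\subseteq E$.
\end{lem}

\begin{proof}
The equations define an affine space $F$, which contains the positive constant vector $c/(N+1)$. Suppose that $x(X)$ is constant on $F$. Then the indicator function of $X$ has the form $\sum_i\alpha_i1_{P_i}+\sum_j\beta_j1_{Q_j}$. In particular $\alpha_i+\beta_j\in\{0,1\}$ for all $i,j$. If neither $\alpha$ nor $\beta$ were constant, these sums would take at least three values. By symmetry we may assume that $\beta$ is constant, and by balance that $\beta=0$. Then each $\alpha_i$ is $0$ or $1$, and evaluation at $*$ gives $\sum_i\alpha_i\leq1$. So $X$ is empty or is one of the $P_i$.

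For all the remaining sets $X$ and all rationals $r$, the equations $x(X)=r$ define countably many proper affine subspaces of $F$. These cannot cover the nonempty open set of positive vectors in $F$.
\end{proof}

Fix such an $x$. We assign a \emph{phantom value} to each statement $L_rX$ or $M_rX$ with $X\subseteq E$. It is the truth value of $x(X)\geq r$ or $x(X)\leq r$, respectively, with one exception: \emph{all the statements $L_cQ_j$ are declared false}.

\begin{lem}\label{local}
Take finitely many statements that mention fewer than $N$ different sets. Arbitrarily close to $x$ there is a positive rational vector $x'$ that gives each of these statements its phantom value.
\end{lem}

\begin{proof}
Some $Q_{j_0}$ is not mentioned. Since $F$ is defined by rational equations, it has rational points arbitrarily close to $x$. Take one, and move a small rational mass $\varepsilon>0$ from each point $(1,j)$ with $j\neq j_0$ to $(1,j_0)$. The resulting $x'$ satisfies $x'(P_i)=c$ for all $i$, and $x'(Q_j)=c-\varepsilon$ for $j\neq j_0$. This settles the statements with index $c$ about these sets. Statements about the empty set are automatic. Every other statement compares some $x(X)$ with an index different from it, so a small perturbation does not affect it.
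\end{proof}

\subsection*{Models with phantom states}

Work in $\lng(\A)$ or $\lng^+(\A)$, without letters. Fix a label $a$, take $c=2$, and identify $E$ with $\{1,\dots,n\}$. The \emph{chain} is the model with states $y_0,\dots,y_n$ whose only transitions are $a$-transitions of rate $1$ from $y_t$ to $y_{t-1}$, for $t\geq1$. Put
\[X_\phi=\{t\in E\mid y_t\models\phi\},\qquad
\delta_t=(L^a_1)^t\top\land\lnot(L^a_1)^{t+1}\top,\qquad
\delta_X=\bigvee_{t\in X}\delta_t.\]
In the chain, $\delta_t$ holds exactly at $y_t$. Since $(L^a_1)^{t+1}\top\to(L^a_1)^t\top$ is valid, the formulas $\delta_t$ are pairwise incompatible in every model. By balance, the following formula is therefore valid:
\[\xi\ =\ \bigwedge_{i=1}^NL^a_c\delta_{P_i}\ \to\ \bigvee_{j=1}^NL^a_c\delta_{Q_j}.\]

Let $O$ range over the modal operators of the language. We define a truth value $\langle O\phi\rangle\in\{\top,\bot\}$. If $O$ is $L^a_r$ or $M^a_r$, it is the phantom value of $L_rX_\phi$ or $M_rX_\phi$. If $O$ has another label, it is the value of $O\phi$ at a state without transitions.

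For a rational model $\M$ and a set $Z$ of its states, define $\models_Z$ by the usual recursive clauses, with one change: at a state in $Z$, the formula $O\phi$ has the value $\langle O\phi\rangle$. Let $\Lambda$ be the set of formulas that hold under $\models_Z$ at every state, for every such pair $(\M,Z)$. The formula $\xi$ fails at the states in $Z$, so $\xi\notin\Lambda$.

\begin{lem}\label{preserve}
Every $k$-bounded rule that preserves validity also preserves $\Lambda$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_l/\beta$ be a $k$-bounded rule, and let $\Theta$ be the set of its subschemes. Suppose that all $\sigma\alpha_i$ belong to $\Lambda$, but that $\sigma\beta$ fails at a state $m_0$ of $(\M,Z)$. We construct a substitution $\sigma'$ for which all $\sigma'\alpha_i$ are valid and $\sigma'\beta$ is not.

\medskip\noindent\textbf{Step 1: imitating the phantom values.}
For $\vartheta\in\Theta$, the truth value of $\sigma\vartheta$ at $y_t$ is determined by $\min(t,k)$ and by the truth values of the at most $k$ formulas $\sigma v$ at $y_t,\dots,y_{\max(0,t-k)}$. These data divide $E$ into at most $K$ classes. So there are at most $2^K<N$ different sets $X_{\sigma\vartheta}$.

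By Lemma \ref{local}, there is a positive rational $x'$ that realizes $\langle O\sigma\vartheta\rangle$ for every $O\vartheta\in\Theta$ with label $a$. The number $x(E)$ is irrational and greater than $2$. We may thus assume that $\tau=x'(E)$ is greater than $2$ and differs from the total $a$-rate of every state of $\M$.

Let $\A_0$ consist of $a$ and the labels in the formulas $\sigma\vartheta$. Let $q$ be a common denominator of the indices in these formulas, the entries of $x'$, and the total $a$-rates in $\M$. Call a formula \emph{relevant} if its labels belong to $\A_0$ and its indices are multiples of $1/q$.

\medskip\noindent\textbf{Step 2: describing the imitating states.}
For $u\in\prats$, define
\[
\tot_u=\begin{cases}
M^a_u\top\land\bigwedge_{b\in\A_0\setminus\{a\}}M^b_0\top&\mbox{in }\lng^+(\A),\\[2pt]
\lnot L^a_{u+1/q}\top\land\bigwedge_{b\in\A_0\setminus\{a\}}\lnot L^b_{1/q}\top&\mbox{in }\lng(\A),
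\end{cases}
\]
and put
\[\eta_0=\tot_0,\qquad\eta_t=L^a_1\eta_{t-1}\land\tot_1\quad(t\in E),\qquad
\zeta=\tot_\tau\land\bigwedge_{t\in E}L^a_{x'_t}\eta_t.\]
The formulas $\eta_t$ are pairwise incompatible. Indeed, $\eta_0$ forces a total $a$-rate below $1$, and every other $\eta_t$ forces one in $[1,2)$. For $0<t<t'$, induction on $t$ shows that $\eta_t\land\eta_{t'}$ would force a total $a$-rate of at least $2$. It follows that $\zeta$ forces a total $a$-rate in $[\tau,\tau+1/q)$. In particular, $\zeta$ is incompatible with every $\eta_t$.

Let $\phi\mapsto\phi^\circ$ be the translation that fixes atomic formulas, commutes with the connectives, and satisfies
\[(O\phi)^\circ=(\zeta\land\langle O\phi\rangle)\lor(\lnot\zeta\land O(\phi^\circ)).\]
By induction on $\phi$, in every rational model,
\begin{equation}\label{trans}
m\models\phi^\circ\quad\mbox{iff}\quad m\models_{\brck\zeta}\phi.
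\end{equation}

\medskip\noindent\textbf{Step 3: the translation acts as a substitution.}
Say that a rate is \emph{close to $u$} if it equals $u$, in the case of $\lng^+(\A)$, or lies in $[u,u+1/q)$, in the case of $\lng(\A)$. When $u$ is a multiple of $1/q$, the operators in relevant formulas do not distinguish such a rate from $u$. Additivity gives the following observation.

\begin{quote}
$(\dagger)$ Let a state satisfy $\tot_u$ and have $a$-rate at least $u_t$ to each $\brck{\eta_t}$, where $\sum_tu_t=u$. Let a Borel set contain $\brck{\eta_t}$ for $t\in I$ and be disjoint from $\brck{\eta_t}$ for $t\notin I$. Then the $a$-rate to this set is close to $\sum_{t\in I}u_t$, and the $b$-rate is close to $0$ for $b\in\A_0\setminus\{a\}$.
\end{quote}

We claim that, for relevant $\phi$ and $0\leq t\leq n$, in every model,
\begin{equation}\label{anchor}
\mbox{if }m\models\eta_t,\mbox{ then }\ (m\models\phi^\circ\mbox{ iff }y_t\models\phi).
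\end{equation}
We use induction on $\phi$, for all $t$ at once. Only the case $\phi=O\psi$ needs an argument. Since $m\not\models\zeta$, the formula $\phi^\circ$ holds at $m$ iff $O(\psi^\circ)$ does. By the inductive hypothesis and $(\dagger)$, for each label in $\A_0$ the rate from $m$ to $\brck{\psi^\circ}$ is close to the rate from $y_t$ to $\brck\psi$, which is $0$ or $1$. This proves \eqref{anchor}.

Now let $O\vartheta\in\Theta$ and $m\models\zeta$. By \eqref{anchor} and $(\dagger)$, the $a$-rate from $m$ to $\brck{(\sigma\vartheta)^\circ}$ is close to $x'(X_{\sigma\vartheta})$. The rates for the other labels in $\A_0$ are close to $0$. By the choice of $x'$, the value of $O((\sigma\vartheta)^\circ)$ at $m$ is $\langle O\sigma\vartheta\rangle$. Consequently $(O\sigma\vartheta)^\circ\tto O((\sigma\vartheta)^\circ)$ is valid.

Define $\sigma'v=(\sigma v)^\circ$. Induction on schemes now shows that
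\begin{equation}\label{subst}
\sigma'\vartheta\tto(\sigma\vartheta)^\circ\quad\mbox{is valid for every }\vartheta\in\Theta.
\end{equation}

\medskip\noindent\textbf{Step 4: the premises and the conclusion.}
Since $\sigma\alpha_i\in\Lambda$, \eqref{trans} and \eqref{subst} show that $\sigma'\alpha_i$ holds in all rational models. It is valid by Theorems \ref{sound} and \ref{fmp}.

Form a rational model $\N$ from the disjoint union of $\M$ and the chain. Delete all transitions leaving $Z$, and give each state of $Z$ an $a$-transition of rate $x'_t$ to each $y_t$, $t\in E$. In $\N$ we have $y_t\models\eta_t$, so the states of $Z$ satisfy $\zeta$. No other state does, because its total $a$-rate is a multiple of $1/q$ different from $\tau$. Thus $\brck\zeta=Z$.

The relation $\models_Z$ ignores the transitions leaving $Z$, so $\sigma\beta$ still fails at $m_0$ in $(\N,Z)$. By \eqref{trans} and \eqref{subst}, $\sigma'\beta$ is false at $m_0$ in $\N$.
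\end{proof}

\begin{thm}[No schematic axiomatization]\label{negative}
For every nonempty countable $\A$ and every $k$, no $k$-bounded system derives exactly the valid formulas of $\lng(\A)$. The same holds for $\lng^+(\A)$.
\end{thm}

\begin{proof}
The rules of such a system preserve its set of theorems, and hence preserve validity. By Lemma \ref{preserve}, all its theorems belong to $\Lambda$. But $\xi$ is valid and $\xi\notin\Lambda$.
\end{proof}

\begin{rem}
Auxiliary letters do not help a schematic system, since they can be replaced by $\top$ throughout a derivation. Also, neither of the two bounds in Theorem \ref{negative} can be dropped. The valid formulas themselves form a system without variables. The cancellation laws, written as rules as in \cite{HM}, have depth $1$, and they can replace (H) in the argument of Section \ref{weak}.
\end{rem}

\subsection*{The probabilistic case}

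\begin{thm}\label{negativepml}
No $k$-bounded system derives exactly the valid formulas of PML.
\end{thm}

\begin{proof}
We repeat the construction with probabilistic models, using Corollary \ref{pml} for the finite model property. Only the chain and the formulas $\delta_t$, $\eta_t$, $\zeta$ have to be replaced.

Take $c=1/N$, so that $x(E)=1-(N-1)x_*<1$. Let each of $y_0,\dots,y_n$ have a loop of probability $1$ for every label. For $t\in E$, let a letter $p_t$ be true exactly at $y_t$, and let all other letters be false at these states. Put $\delta_t=p_t\land\bigwedge_{u\in E\setminus\{t\}}\lnot p_u$. For every label $b$, let $\langle L^b_r\phi\rangle$ be the phantom value of $L_rX_\phi$ if $y_0\not\models\phi$, and of $M_{1-r}(E\setminus X_\phi)$ if $y_0\models\phi$. As before, $\xi$ is valid and $\xi\notin\Lambda$.

It remains to check Lemma \ref{preserve}. In Step 1, the value of $\sigma\vartheta$ at $y_t$ depends only on the values of the formulas $\sigma v$ at $y_t$. So the sets $X_{\sigma\vartheta}$ and their complements are fewer than $N$. Lemma \ref{local} gives $x'$ with $x'(E)<1$. After setting $x'_0=1-x'(E)$, it is a distribution on $y_0,\dots,y_n$ that realizes $\langle O\sigma\vartheta\rangle$ for all $O\vartheta\in\Theta$.

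In Step 2, let $\Pi$ consist of the $p_t$ and the letters in the formulas $\sigma\vartheta$, and choose a letter $h\notin\Pi$. Let $\pi_t$ be the conjunction of $\lnot h$ and the literals over $\Pi$ that hold at $y_t$. With $d_0$ the maximal depth of the $\sigma\vartheta$, put
\[\eta^0_t=\pi_t,\qquad\eta^{d+1}_t=\pi_t\land\bigwedge_{b\in\A_0}L^b_1\eta^d_t,\qquad
\zeta=h\land\bigwedge_{b\in\A_0}\ \bigwedge_{t=0}^nL^b_{x'_t}\eta^{d_0}_t.\]
For each $d$, the formulas $\eta^d_0,\dots,\eta^d_n,\zeta$ are pairwise incompatible, because of their literals.

In Step 3, the same induction proves \eqref{anchor} for $\eta^d_t$ and for formulas of depth at most $d$ with letters in $\Pi$ and labels in $\A_0$. At a state satisfying $\zeta$, each $\brck{\eta^{d_0}_t}$ has probability exactly $x'_t$ for these labels, since the $x'_t$ sum to $1$. This gives \eqref{subst}.

In Step 4, give the states of $Z$ the distribution $x'$ for every label, and make $h$ true exactly on $Z$. Then $\brck\zeta=Z$. Since $h$ does not occur in $\sigma\beta$, this formula still fails at $m_0$ under $\models_Z$, and the proof ends as before.
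\end{proof}

\section{Strong completeness and the depth of rules}\label{depth}

CML is not compact, so no finitary system for it is strongly complete. The strong completeness theorem of \cite{MCL} uses a countable additivity rule and, following Goldblatt \cite{Goldblatt}, postulates the Lindenbaum property. Kozen, Mardare and Panangaden \cite{KMP} removed both by using Archimedean rules under prefixes of modalities of every length. For rules that act on assumptions, as theirs do, unbounded depth is necessary.

\begin{prop}\label{strong}
In $\lng(\A)$ or $\lng^+(\A)$, consider any set of schematic rules of modal depth at most $k$, with any number of premises and variables. Suppose that all their instances preserve truth at each state of each model. Then some unsatisfiable set of formulas contains all valid formulas, is closed under these rules and modus ponens, and omits $\bot$.
\end{prop}

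\begin{proof}
Take the chain $y_0,\dots,y_k$ and add an $a$-loop of rate $u$ at $y_0$. The truth value of a formula at $y_t$ is constant once $u$ exceeds all its indices. Let $\Gamma_t$ be the set of formulas true at $y_t$ for all large $u$. Then $\Gamma_k$ contains the valid formulas, is closed under modus ponens, and omits $\bot$.

Given a substitution $\sigma$, put $\sigma'v=\bigvee\{\delta_t\mid 0\leq t\leq k,\ \sigma v\in\Gamma_t\}$, where $\delta_t=(L^a_1)^t\top\land\lnot(L^a_1)^{t+1}\top$. By induction, a scheme $\vartheta$ of depth at most $t$ satisfies $\sigma\vartheta\in\Gamma_t$ iff $\sigma'\vartheta$ holds at $y_t$ in the chain without the loop. Hence $\Gamma_k$ is closed under the given rules.

Finally, $\Gamma_k$ contains $(L^a_1)^kL^a_r\top$ for every natural number $r$. In any model, the sets defined by these formulas decrease to the empty set as $r$ grows. This follows by induction on $k$, because the measures are finite and hence continuous from above. So $\Gamma_k$ is unsatisfiable.
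\end{proof}

\section{Conclusions and related works}

CML, its lower-bound fragment and PML have finite axiomatizations when a rule may ask for a fresh letter, and have none when all rules are schematic. Theorems \ref{negative} and \ref{negativepml} account for the form of the earlier systems. A complete system of bounded depth must have a rule with infinitely many premises, as in \cite{MCL,Zhou09}, or rules with unboundedly many variables, as in \cite{HM,SP}, or a condition on the substituted formulas. Theorem \ref{complete} and Corollary \ref{pml} show that freshness of one letter is a sufficient condition of the third kind.

The method of exhibiting a structure that is not representable, although all its small substructures are, comes from measurement theory \cite{ScottSuppes} and is also used in \cite{IIMM}. Lemmas \ref{generic} and \ref{local} follow this method. An additional argument is needed here because a rule may preserve validity without preserving truth in any given model. The translation in Lemma \ref{preserve} supplies it, by turning a counterexample with phantom states into an ordinary substitution instance.

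\end{document}
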